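\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cx}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Sums and products of matrices with invertible differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a set of $N$ invertible complex $k$ by $k$ matrices whose pairwise differences are invertible. We prove that
$$|\A+\A|\,|\A\A|\gg \frac{N^{49/19}}{12^{k}(\log N)^{O(1)}}.$$
This raises the sum-product exponent for such sets from $5/4$ to $49/38$, and it allows $k=o(\log N)$. If the condition numbers are bounded, we obtain the exponent $4/3$. This shows that the block determinant hypothesis of Solymosi and Wong can be replaced by the weaker one they proposed.
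\end{abstract}

\maketitle

\section{Introduction}

\subsection{Packing unit vectors}
We use two facts about unit vectors. The first is the bound on kissing numbers of convex bodies, which follows by comparing the volumes of balls of radii $1/2$ and $3/2$.

\begin{theorem}[Hadwiger \cite{Had}]\label{hadwiger}
The closed unit ball of an $n$-dimensional real normed space contains at most $3^n$ points at mutual distances at least $1$.
\end{theorem}

The second says that vectors can be made nearly orthogonal by a linear map, unless linear dependence prevents it. It is a version of the radial isotropic position of Barthe \cite{Bar} and Forster \cite{For}. We prove it in Section \ref{general}.

\begin{theorem}\label{forster}
Let $(v_x)$ be a finite family of vectors in $\Cx^n$ that can be split into at most $m$ linearly independent subfamilies. There is an invertible linear map $T$ such that the unit vectors $u_x=Tv_x/\|Tv_x\|$ satisfy
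$$\sum_{x'}|\langle u_x,u_{x'}\rangle|^2\le 2m\qquad\text{for every }x.$$
\end{theorem}

\subsection{Sum-product problems}
For a finite subset $\A$ of a ring, let $\A+\A$ and $\A\A$ be its sets of pairwise sums and products. Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that one of them has size $|\A|^{2-o(1)}$ when $\A$ consists of integers. Over the reals, Elekes \cite{Ele} obtained the exponent $5/4$ and Solymosi \cite{Sol} obtained $4/3$. The best real exponent is now known to lie between $1.3387$ and $1.8978$ \cite{JS}, the value $2$ having been excluded in \cite{BSSZ}. Solymosi's bound was extended to complex numbers in \cite{KR} and to quaternions in \cite{SW}. Basit and Lund \cite{BL} passed $4/3$ for quaternions.

For matrices some hypothesis is necessary, because a progression of unipotent matrices has few sums and few products. The standard one, due to Chang \cite{Cha}, is
\begin{equation}\label{diff}
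\det(a-b)\ne0\qquad\text{for all distinct }a,b\in\A.
\end{equation}
Tao \cite{Tao} proved polynomial growth under \eqref{diff}. The exponent $5/4$ was obtained by Solymosi and Vu \cite{SV} for bounded condition numbers, and $5/4-o(1)$ in general follows from work of Solymosi and Tao \cite{ST}. We know of no larger exponent under \eqref{diff} alone. Our main result gives one.

We write $\GL_k$ for $\GL_k(\Cx)$ and $N=|\A|\ge2$. The notation $\ll$ hides an absolute constant. The notation $\lesssim$ also hides a bounded power of $\log N$. Neither hides any dependence on $k$.

\begin{theorem}\label{main}
If $\A\subset\GL_k$ satisfies \eqref{diff}, then
$$|\A+\A|\,|\A\A|\gtrsim 12^{-k}N^{49/19}.$$
In particular, $\max(|\A+\A|,|\A\A|)\ge N^{49/38-o(1)}$ whenever $k=o(\log N)$.
\end{theorem}

Solymosi and Wong \cite{SW} reached $4/3$ under two assumptions. The condition numbers must be bounded, and the block matrix $\left(\begin{smallmatrix}a&c\\ b&d\end{smallmatrix}\right)$ must be invertible for all $a,b,c,d\in\A$ with $ab^{-1}\neq cd^{-1}$. Taking $c=d$ shows that the second assumption implies \eqref{diff}. The set $\{I,2I,\operatorname{diag}(4,3)\}$ shows that the converse is false. They suggested that \eqref{diff} might be enough, and this is so when the first assumption is kept.

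\begin{theorem}\label{cond}
Suppose that $\A\subset\GL_k$ satisfies \eqref{diff}, and that $\|a\|\,\|a^{-1}\|\le M$ for all $a\in\A$, in the Euclidean operator norm. Then
$$|\A+\A|^2|\A\A|\gg (23M)^{-8k^2}\frac{N^4}{\log N}.$$
\end{theorem}

We fall short of the natural common strengthening of these theorems, which is the exponent $4/3$ under \eqref{diff} with no bound on condition numbers.

The exponent $49/38$ is the one that Lewko \cite{Lew} recently obtained in arbitrary fields, and we follow the same route. An incidence bound yields Shakan's decomposition \cite{Sha}, which is combined with the third-energy inequality of Rudnev and Stevens \cite{RS}; see also Bloom \cite{Blo}. The obstacle for matrices is the incidence bound. The slopes that arise need not have invertible differences, so the corresponding lines are not transversal, as \cite{ST} requires. We prove a Szemer\'edi--Trotter estimate for Cartesian products that needs no transversality (Lemma \ref{incidence}). Its proof replaces a cell decomposition by Theorem \ref{forster}. The idea of rescaling vectors and then bounding a rank comes from the work on design matrices in \cite{BDWY,DSW}.

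We prove Theorem \ref{cond} first, as it is shorter, and Theorem \ref{main} in Section \ref{general}. For finite subsets $P,Q$ of a group, $r_{PQ}(g)$ is the number of pairs $(p,q)\in P\times Q$ with $pq=g$. We use $r_{U+V}$ in the same way for sums.

\section{Well-conditioned matrices}

We begin with the usual energy bound, which holds in every group.

\begin{lemma}\label{energy}
If $\B$ is a finite nonempty subset of a group, then $\sum_g r_{\B\B^{-1}}(g)^2\ge|\B|^4/|\B\B|$.
\end{lemma}

\begin{proof}
The equation $xy=x'y'$ has at least $|\B|^4/|\B\B|$ solutions in $\B$. Their number is $\sum_g r_{\B^{-1}\B}(g)r_{\B\B^{-1}}(g)$. The two functions in this sum have the same $\ell^2$ norm, since $x^{-1}x'=y^{-1}y'$ is equivalent to $yx^{-1}=y'x'^{-1}$. Now apply Cauchy--Schwarz.
\end{proof}

The proof of Theorem \ref{cond} is that of \cite{SW}, with one essential change in Lemma \ref{inject}.

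By a volume comparison, the matrices $a/\|a\|$ with $a\in\A$ are covered by at most $(17M)^{2k^2}$ balls of radius $1/(8M)$ centred at such matrices. Choose a most popular ball, with centre $c$. Since $\|c^{-1}\|\le M$, we obtain $\B\subset\A$ with $|\B|\ge(17M)^{-2k^2}N$ and
$$b=\|b\|(I+E_b)c,\qquad \|E_b\|\le 1/8\qquad(b\in\B).$$

\begin{lemma}\label{contract}
If $b,d\in\B$, then $b+d$ is invertible and $\|d(b+d)^{-1}\|\le1$.
\end{lemma}

\begin{proof}
Put $\theta=\|d\|/(\|b\|+\|d\|)$ and $E=(1-\theta)E_b+\theta E_d$. Then $b+d=(\|b\|+\|d\|)(I+E)c$ with $\|E\|\le1/8$, so $b+d$ is invertible. Moreover,
$$d(b+d)^{-1}=\theta\bigl(I+(1-\theta)(E_d-E_b)(I+E)^{-1}\bigr),$$
which has norm at most $\theta(2-\theta)\le1$.
\end{proof}

For a matrix $r$, let $\B_r=\{b\in\B:rb\in\B\}$. Thus $|\B_r|=r_{\B\B^{-1}}(r)$.

\begin{lemma}\label{inject}
If $r\neq r'$, then $(b,d)\mapsto(rb+r'd,\,b+d)$ is injective on $\B_r\times\B_{r'}$.
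\end{lemma}

\begin{proof}
If $(b,d)$ and $(b_1,d_1)$ have the same image, then $(r'-r)(d-d_1)=0$. The first factor may be singular, but it is not zero. Hence $d-d_1$ is singular. By \eqref{diff} we have $d=d_1$, and then $b=b_1$.
\end{proof}

By Lemma \ref{energy} and dyadic pigeonholing, there are $\tau\ge1$ and a set $R$ of matrices such that $|\B_r|\ge\tau$ for $r\in R$ and
$$|R|\tau^2\gg\frac{|\B|^4}{|\A\A|\log N}.$$
Since $3^{1/4}\cdot17<23$, it suffices to prove that
\begin{equation}\label{goal}
|R|\tau^2\le3^{2k^2}|\A+\A|^2.
\end{equation}
This is clear if $|R|=1$. Otherwise, for each $r\in R$ let $r'$ be a nearest other element of $R$. Let $S_r\subset(\A+\A)^2$ be the image of the map in Lemma \ref{inject}, so that $|S_r|\ge\tau^2$.

Fix $(p,q)\in\bigcup_r S_r$ and put $\sigma=pq^{-1}$. If $(p,q)\in S_r$, then $\sigma-r=(r'-r)d(b+d)^{-1}$ for some $b,d\in\B$. By Lemma \ref{contract},
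$$\|\sigma-r\|\le\|r-s\|\qquad\text{for all }s\in R\setminus\{r\}.$$
For each such $r$ put $e_r=(r-\sigma)/\|r-\sigma\|$, with $e_r=0$ if $r=\sigma$. Suppose that $r\ne s$ both occur and that $\alpha=\|r-\sigma\|\ge\beta=\|s-\sigma\|>0$. Then
$$\alpha\le\|r-s\|\le\beta\|e_r-e_s\|+(\alpha-\beta),$$
so $\|e_r-e_s\|\ge1$. The same conclusion is immediate if $\beta=0$. By Theorem \ref{hadwiger}, $(p,q)$ lies in at most $3^{2k^2}$ of the sets $S_r$. This proves \eqref{goal} and Theorem \ref{cond}.

\section{General matrices}\label{general}

\subsection{An incidence bound}

\begin{proof}[Proof of Theorem \ref{forster}]
For real parameters $t=(t_x)$, put
$$Q(t)=I+\sum_xe^{t_x}v_xv_x^*,\qquad \Phi(t)=\log\det Q(t)-\frac1{2m}\sum_xt_x.$$
By the Cauchy--Binet formula, there is $c>0$ such that $\det Q(t)\ge c\exp(\sum_{x\in J}t_x)$ for every independent subfamily $J$, including the empty one. Apply this to the indices with $t_x>0$ in each of the $m$ given subfamilies, some of which may be empty, and average the logarithms. We get
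$$\Phi(t)\ge\log c+\frac1{2m}\sum_x|t_x|.$$
Hence $\Phi$ attains a minimum. At the minimum, $e^{t_x}v_x^*Q^{-1}v_x=1/(2m)$ for all $x$. So the vectors $u_x=(2me^{t_x})^{1/2}Q^{-1/2}v_x$ have norm one, and
$$\sum_xu_xu_x^*=2m(I-Q^{-1})\preceq2mI.$$
Take $T=Q^{-1/2}$.
\end{proof}

For $z\in\Cx^k$, let $v_d(z)$ be the vector of all monomials of degree at most $d$ evaluated at $z$. For finite $Z\subset\Cx^k$, let $h_Z(d)$ be the dimension of the span of the vectors $v_d(z)$, $z\in Z$. Equivalently, it is the dimension of the space of functions on $Z$ given by polynomials of degree at most $d$. It is monotone in $Z$ and invariant under invertible affine maps. We call $Z$ \emph{$d$-independent} if $h_Z(d)=|Z|$.

\begin{lemma}\label{double}
We have $h_Z(2d)\le2^kh_Z(d)$.
\end{lemma}

\begin{proof}
Order the monomials by degree and then lexicographically. Call a monomial standard if its restriction to $Z$ is not in the span of the restrictions of smaller monomials. There are $h_Z(d)$ standard monomials of degree at most $d$, and every divisor of a standard monomial is standard. So each standard monomial of degree at most $2d$ has the form $\mu^2\nu$, where $\mu$ is standard of degree at most $d$ and $\nu$ is one of the $2^k$ squarefree monomials.
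\end{proof}

\begin{lemma}\label{classes}
Let $Z\subset\Cx^k$ be finite and let $1\le r\le|Z|$. Then $Z$ has a partition into at most $2+\log_2|Z|$ classes $Z_j$, $j\geq 0$, with the following properties.
\begin{enumerate}
\item $h_{Z_j}(2^j)\le2^kr$.
\item $Z_j$ is a union of at most $2|Z|/r$ sets that are $2^j$-independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=\lceil|Z|/r\rceil\le2|Z|/r$. At stage $j$, remove a maximal $2^j$-independent subset of the remaining points, and do this $m$ times in succession. Let $Z_j$ consist of the points removed at this stage. This gives (2). The process has ended once $2^j\ge|Z|-1$.

Property (1) holds for $j=0$, because $h_Z(1)\le k+1$. The sizes of the $m$ sets removed at stage $j$ do not increase, so the last has at most $|Z|/m\le r$ elements. By its maximality, the set $W$ left after stage $j$ has $h_W(2^j)\le r$. Lemma \ref{double} gives $h_W(2^{j+1})\le2^kr$, and $Z_{j+1}\subset W$.
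\end{proof}

\begin{lemma}\label{incidence}
Let $X,Y$ be finite nonempty sets of $k$ by $k$ matrices, and put $\lambda=2+\log_2(|X||Y|)$. Let $\LL$ be a finite indexed family of subsets of $X\times Y$. Suppose that each member lies in a line $y=ax+b$ with $a\in\GL_k$, and that any two distinct points lie together in at most one member. Then
$$\sum_{\ell\in\LL}|\ell|\ll4^k\lambda^2\bigl((|X||Y||\LL|)^{2/3}+|\LL|\bigr).$$
\end{lemma}

\begin{proof}
Put $w=2\cdot4^k\lambda^2$. We claim that, for each positive integer $r$,
\begin{equation}\label{rich}
\#\{\ell\in\LL:|\ell|\ge wr\}\le16|X|^2|Y|^2/r^3.
\end{equation}
Since $|\ell|\le\min(|X|,|Y|)$, we may assume that $r\le\min(|X|,|Y|)$.

Choose $\xi\in\Cx^k$ such that $x\mapsto x\xi$ is injective on $X$ and on $Y$. Applying Lemma \ref{classes} to $X\xi$ and $Y\xi$ divides $X$ into classes $X_i$ and $Y$ into classes $Y_j$. In each class $X_i$, apply Theorem \ref{forster} to the vectors $v_{2^i}(x\xi)$ to obtain unit vectors $u_x$. Obtain unit vectors $u'_y$ in each $Y_j$ in the same way. For points $p=(x,y)$ and $p_1=(x_1,y_1)$ in the same product $X_i\times Y_j$, put
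$$\omega(p,p_1)=|\langle u_x\otimes u'_y,\,u_{x_1}\otimes u'_{y_1}\rangle|^2,$$
and put $\omega=0$ for all other pairs. Then
\begin{equation}\label{total}
\sum_{p,p_1}\omega(p,p_1)\le|X||Y|\cdot\frac{4|X|}r\cdot\frac{4|Y|}r.
\end{equation}

Suppose that $|\ell|\ge wr$. Some product $X_i\times Y_j$ contains a subset $\ell'\subset\ell$ with $|\ell'|\ge2\cdot4^kr$. Let $Z=\{x\xi:(x,y)\in\ell'\}$ and $d=\max(2^i,2^j)$. On $\ell'$, the vector $y\xi=a(x\xi)+b\xi$ is an invertible affine function of $x\xi$. So $Z$ is a subset of $X_i\xi$, and it is affinely equivalent to a subset of $Y_j\xi$. Whichever of $i,j$ is larger, this gives $h_Z(d)\le2^kr$.

On $\ell'$, each coordinate of $v_{2^i}(x\xi)\otimes v_{2^j}(y\xi)$ is a polynomial in $x\xi$ of degree at most $2d$. Invertible linear maps and rescalings preserve rank. Hence the vectors $u_x\otimes u'_y$ with $(x,y)\in\ell'$ span a space of dimension at most $h_Z(2d)\le4^kr$.

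Their Gram matrix has trace $|\ell'|$. By Cauchy--Schwarz on its eigenvalues, its squared Frobenius norm is at least $|\ell'|^2/(4^kr)\ge2|\ell'|$. Removing the diagonal, we get
$$\sum_{p\ne p_1\in\ell'}\omega(p,p_1)\ge|\ell'|\ge r.$$
No pair of distinct points is used by two members of $\LL$, so \eqref{total} implies \eqref{rich}. Finally,
$$\sum_{\ell}|\ell|\le w\Bigl(|\LL|+\sum_{r\ge1}\min\bigl(|\LL|,\,16|X|^2|Y|^2/r^3\bigr)\Bigr),$$
and the lemma follows on splitting the sum at $r=(|X|^2|Y|^2/|\LL|)^{1/3}$.
\end{proof}

\subsection{Separating sums from products}
From now on $\A$ is as in Theorem \ref{main}. The next lemma is the only place in this section where \eqref{diff} is used.

\begin{lemma}\label{mixed}
Let $U,V$ be sets of $k$ by $k$ matrices and let $P,Q\subset\GL_k$. If all four sets have at most $N^3$ elements, then
$$\sum_{a\in\A}r_{U+V}(a)\,r_{PQ}(a)\lesssim4^k(|U||V||P||Q|)^{2/3}.$$
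\end{lemma}

\begin{proof}
We may assume that the sets are nonempty. The left side is $\sum_{v,p}|\ell_{v,p}|$, where
$$\ell_{v,p}=\{(u,q)\in U\times Q:u+v=pq\in\A\}$$
lies in the line $q=p^{-1}u+p^{-1}v$. If $(u,q)$ and $(u_1,q_1)$ are distinct points of $\ell_{v,p}$, then $u-u_1=p(q-q_1)$ is a difference of distinct elements of $\A$. It is therefore invertible. So the two points determine $p$, and then $v$, and Lemma \ref{incidence} applies.

If $|V||P|\le(|U||Q|)^2$, the first term in Lemma \ref{incidence} dominates and we are done. Otherwise, note that any three of $u,v,p,q$ determine the fourth. The left side is then at most
$$|U||Q|\min(|V|,|P|)\le|U||Q|(|V||P|)^{1/2}\le(|U||V||P||Q|)^{2/3}.\qedhere$$
\end{proof}

For a finite subset $\B$ of a group, define
$$\theta(\B)=\max_{P,Q}\ \frac{\sum_{b\in\B}r_{PQ}(b)}{(|P||Q|)^{2/3}},$$
where $P,Q$ range over nonempty subsets of the group with at most $N^3$ elements. For $\B\subset\A$, we write $\theta^+(\B)$ when the group is the additive group of matrices, and $\theta^\times(\B)$ when it is $\GL_k$. The following is the matrix form of Shakan's decomposition.

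\begin{lemma}\label{decomp}
There are $\B,\C\subset\A$, each with at least $N/2$ elements, such that
$$\theta^+(\B)\,\theta^\times(\C)\lesssim4^kN.$$
\end{lemma}

\begin{proof}
Choose $\B$ to minimize $\theta^+$ among the subsets of $\A$ with at least $N/2$ elements. Put $\theta=\theta^+(\B)$ and $H=1+\log N$.

We remove disjoint nonempty sets $Z_1,Z_2,\ldots$ from $\A$ for as long as at least $N/2$ elements remain. At step $i$, there is a function $f_i=r_{U+V}/(|U||V|)^{2/3}$, with $|U|,|V|\le N^3$, whose sum over the remaining elements is at least $\theta$. List its values on these elements in decreasing order. Since $\sum_{j\le N}1/j\le H$, the $j$th value is at least $\theta/(jH)$ for some $j$. Let $Z_i$ consist of the first $j$ elements. Thus $f_i\ge\theta/(|Z_i|H)$ on $Z_i$.

The union $\C=\bigcup_iZ_i$ has more than $N/2$ elements. Let $g=r_{PQ}/(|P||Q|)^{2/3}$, where $P,Q\subset\GL_k$ have at most $N^3$ elements. By Lemma \ref{mixed},
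$$\sum_{a\in\C}g(a)\le\sum_i\frac{|Z_i|H}{\theta}\sum_{a\in\A}f_i(a)g(a)\lesssim\frac{4^kN}{\theta}.\qedhere$$
\end{proof}

\subsection{From $\theta$ to growth}
The last lemma is the inequality of Rudnev and Stevens \cite{RS}, which builds on work of Schoen and Shkredov \cite{SS}. We arrange the proof so that it does not use commutativity.

\begin{lemma}\label{growth}
Let $\B$ be a subset of any group, with $1\le n=|\B|\le N$. Put $K=|\B\B|/n$ and $\kappa=\theta(\B)^3/n^2$. Then $K^{19}\kappa^{11}\gtrsim1$.
\end{lemma}

\begin{proof}
We first show that every set $T$ with $|T|\le N^2$ satisfies
\begin{equation}\label{cubic}
\sum_gr_{\B T}(g)^3\lesssim\kappa n^2|T|^2,\qquad
\sum_gr_{\B^{-1}T}(g)^3\lesssim\kappa n^2|T|^2.
\end{equation}
For $t\ge1$, let $G=\{g:r_{\B T}(g)\ge t\}$, so that $|G|\le N^3$. Then
$$t|G|\le\sum_{b\in\B}r_{GT^{-1}}(b)\le\theta(\B)(|G||T|)^{2/3}.$$
Hence $t^3|G|\le\kappa n^2|T|^2$, and we sum over dyadic $t$. The second bound is proved in the same way, using $r_{TG^{-1}}$.

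Let $S=\{s:r_{\B\B}(s)\ge n/(8K)\}$. At most $n^2/8$ pairs in $\B^2$ have product outside $S$. Therefore the set
$$\B_1=\{x\in\B:xz\in S\text{ for at least }3n/4\text{ elements }z\in\B\}$$
has at least $n/2$ elements. By Lemma \ref{energy} and dyadic pigeonholing, there are $\Delta\ge1$ and $D\subset\B_1\B_1^{-1}$ such that $r_{\B_1\B_1^{-1}}\ge\Delta$ on $D$ and
\begin{equation}\label{level}
\Delta^2|D|\gtrsim n^3/K.
\end{equation}
By \eqref{cubic}, $\Delta^3|D|\lesssim\kappa n^4$. Together with \eqref{level}, this gives $\Delta\lesssim\kappa Kn$ and $|D|\gtrsim n/(K^3\kappa^2)$. Consequently
\begin{equation}\label{lower}
\Delta^2|D|^{7/6}\gtrsim n^{19/6}K^{-3/2}\kappa^{-1/3}.
\end{equation}

We bound the same quantity from above by estimating
$$J=\#\{(s,s_1)\in S^2:ss_1^{-1}\in D\}.$$
There are at least $\Delta|D|n/2$ triples $(x,y,z)\in\B_1^2\times\B$ with $xy^{-1}\in D$ and $xz,yz\in S$. Each gives a pair $(xz,yz)$ counted by $J$. If $(x,y,z)$ and $(x_1,y_1,z_1)$ give the same pair, then
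$$x_1^{-1}x=y_1^{-1}y=z_1z^{-1}.$$
By H\"older's inequality and \eqref{cubic}, the number of such coincidences is at most
$$\sum_gr_{\B^{-1}\B}(g)^2\,r_{\B\B^{-1}}(g)\lesssim\kappa n^4.$$
Cauchy--Schwarz now gives
\begin{equation}\label{Jlow}
J\gtrsim\frac{\Delta^2|D|^2}{\kappa n^2}.
\end{equation}

For a pair counted by $J$, write $s=ds_1$ with $d\in D$. There are at least $n/(8K)$ ways to write $s=uv$ with $u,v\in\B$, and each gives $u^{-1}d=vs_1^{-1}$. Hence
$$\frac{Jn}{8K}\le\sum_gr_{\B^{-1}D}(g)\,r_{\B S^{-1}}(g)
\le\|r_{\B^{-1}D}\|_1^{1/2}\,\|r_{\B^{-1}D}\|_3^{1/2}\,\|r_{\B S^{-1}}\|_3.$$
Both $D$ and $S$ have at most $N^2$ elements, and $|S|\le Kn$. By \eqref{cubic},
$$\frac{Jn}K\lesssim(n|D|)^{1/2}(\kappa n^2|D|^2)^{1/6}(\kappa K^2n^4)^{1/3}.$$
Substituting \eqref{Jlow}, we find that
$$\Delta^2|D|^{7/6}\lesssim n^{19/6}K^{5/3}\kappa^{3/2}.$$
Comparison with \eqref{lower} gives $K^{19/6}\kappa^{11/6}\gtrsim1$.
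\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\B,\C$ from Lemma \ref{decomp}, and put
$$\kappa^+=\theta^+(\B)^3/|\B|^2,\qquad\kappa^\times=\theta^\times(\C)^3/|\C|^2.$$
Then $\kappa^+\kappa^\times\lesssim64^k/N$. Apply Lemma \ref{growth} to $\B$ in the additive group of matrices and to $\C$ in $\GL_k$. This gives
$$|\A+\A|\,|\A\A|\ge|\B+\B|\,|\C\C|\gtrsim N^2(\kappa^+\kappa^\times)^{-11/19}\gtrsim64^{-11k/19}N^{49/19}.$$
Since $64^{11/19}<12$, the theorem follows.
\end{proof}

\section{Remarks}

Suppose that the matrices of $\A$ are simultaneously block triangular. Projection to a diagonal block preserves sums and products. By \eqref{diff}, it is injective on $\A$ and its image again satisfies \eqref{diff}. So in Theorem \ref{cond} only one diagonal block needs to be well conditioned, and in both theorems $k$ may be replaced by the size of the block used. In particular, the exponent $4/3$ holds for commuting or triangular matrices with no conditioning assumption.

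Solymosi and Wong also asked whether invertible matrices satisfying \eqref{diff} can have $\max(|\A+\A|,|\A\A|)\le N^{2-c}$. Scalar matrices built from the sets of \cite{BSSZ} show that they can, for every $k$.

It remains open whether $4/3$ holds under \eqref{diff} alone. The step that fails is Lemma \ref{contract}. If $b$ and $d$ are obtained by adding scalars of size $\varepsilon$ to two generic real skew-symmetric $3$ by $3$ matrices, then $d(b+d)^{-1}$ has norm of order at least $1/\varepsilon$. The slope of a sum of two points on neighbouring rays can then be far from both rays.

\end{document}
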